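\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\dimv}{\mathbf{dim}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\rr}{{\mathbf r}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sizes of generators of Littlewood--Richardson semigroups\\
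and ranks of unitary rigid local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\LR_r$ be the semigroup of triples of partitions with at most $r$ parts
whose Littlewood--Richardson coefficient is non-zero.
It consists of the lattice points of the Horn cone, and so it has a finite minimal set of generators.
For the analogous Kostka semigroup all parts of the generators are at most $r$,
while for $\LR_r$ examples with parts quadratic in $r$ are known.

We prove that the largest part of a generator of $\LR_r$ grows exponentially with $r$.
The same holds for the primitive vectors on the extremal rays of the Horn cone.
In both cases the rate of growth lies between $1.324$ and $1.496$.
We obtain the same bounds for the largest rank of an irreducible unitary rigid local system
on the thrice punctured sphere whose local monodromies have orders dividing a given integer.
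\end{abstract}

\section{Introduction and the main results}

In this paper all vector spaces and matrices are complex, and $r\geq 2$ is an integer.
The spectrum of a Hermitian matrix is the weakly decreasing sequence of its eigenvalues.
A non-zero vector in a lattice is called primitive if it is not a proper integer multiple of another lattice vector.

We denote by $\LR_r$ the set of triples $(\lambda,\mu,\nu)$ of partitions with at most $r$ parts
such that the Littlewood--Richardson coefficient $c^\nu_{\lambda,\mu}$ is non-zero.
The Horn cone $\CH_r\subseteq\BR^{3r}$ consists of the triples of spectra of $A$, $B$ and $A+B$,
where $A$ and $B$ run through the positive semidefinite Hermitian $r\times r$-matrices.
The two sets are linked by the work of Klyachko~\cite{Kly} and of Knutson and Tao~\cite{KT}
(see~\cite{Ful} for a survey).

\begin{thm} \label{horn}
The set $\CH_r$ is a rational polyhedral cone and $\LR_r=\CH_r\cap\BZ^{3r}$. \qed
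\end{thm}

Thus $\LR_r$ is a semigroup with a unique minimal set of generators.
This set is finite and is called the Hilbert basis.
It contains the primitive vectors on the extremal rays of $\CH_r$.
The problem of describing the Hilbert basis goes back to Zelevinsky~\cite{Zel}.
The extremal rays have been described in terms of quivers by Derksen and Weyman~\cite{DW},
and inductively by Belkale~\cite{Brays}.
We are concerned with the question of how large the generators are.
The width of $(\lambda,\mu,\nu)\in\CH_r$ is its largest coordinate $\nu_1$.
Let $W(r)$ be the maximal width of an element of the Hilbert basis,
and $w(r)$ the maximal width of a primitive vector on an extremal ray.

For the semigroup defined by the non-vanishing of Kostka numbers,
Gao, Kiers, Orelowitz and Yong~\cite{GKOY} proved that the generators have width at most $r$.
In an appendix to that paper, Kiers and Orelowitz showed that this fails for $\LR_r$,
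by means of examples whose width is quadratic in $r$.
In the other direction, Cramer's rule applied to Horn's inequalities gives $W(r)\leq r^{O(r)}$.
To our knowledge the order of growth of $W(r)$ has remained open,
and it was not known whether a polynomial bound exists.

We define the Padovan numbers $1,1,2,2,3,4,5,7,9,12,16,\ldots$ by
\[
p_1=p_2=1,\qquad p_3=2,\qquad p_k=p_{k-2}+p_{k-3}\quad(k\geq 4).
\]
Then $p_k\geq\rho^{k-2}$, where $\rho=1.3247\ldots$ is the real root of $x^3=x+1$.
Note also that $5^{1/4}=1.4953\ldots$.
The following theorem shows that both $w(r)$ and $W(r)$ are of order $2^{\Theta(r)}$.

\begin{thm} \label{main}
For every $r\geq 2$ we have
\[
p_r\leq w(r)\leq\sqrt{2}\cdot 5^{r/4}
\qquad\text{and}\qquad
w(r)\leq W(r)\leq 3r\cdot w(r).
\]
\end{thm}

For instance, our construction shows that the triple
\begin{gather*}
\lambda=(7,7,7,5,5,5,4,4,4,0,0),\qquad \mu=(12,12,9,9,9,8,8,7,7,7,0),\\
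\nu=(16,16,14,14,13,13,12,12,12,7,7)
\end{gather*}
spans an extremal ray of $\CH_{11}$.

We turn to a multiplicative counterpart of the problem.
A local system of rank $N$ on the sphere with $s\geq 3$ punctures is given by a tuple $(U_1,\ldots,U_s)$
of invertible $N\times N$-matrices with product $1$.
It is irreducible if the matrices have no common non-zero proper invariant subspace.
It is rigid if, among the tuples with product $1$, it is determined up to simultaneous conjugation
by the conjugacy classes of the $U_i$.
We say that a local system is $n$-admissible if it is irreducible and rigid,
and the $U_i$ are unitary matrices with $U_i^n=1$.
Using strange duality, Belkale~\cite{Brigid} obtained a finiteness theorem for such systems.

\begin{thm} \label{belkale}
For fixed $n$ and $s$, the ranks of the $n$-admissible local systems are bounded. \qed
\end{thm}

Let $R(n)$ be the maximal rank of an $n$-admissible local system with $s=3$.
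Our second result gives its order of growth.

\begin{thm} \label{mainrigid}
For every $n\geq 3$ we have $p_{n-1}\leq R(n)<5^{n/4}$.
If $s\geq 4$, then every $n$-admissible local system has rank less than $(s-1)^{n/2}$.
\end{thm}

The proof uses neither Theorem~\ref{belkale} nor strange duality.
We do not determine the exact exponential rates in Theorems~\ref{main} and~\ref{mainrigid}.

Several ingredients come from earlier work.
Both lower bounds use a configuration of lattice points modelled on the classical Padovan spiral
of equilateral triangles (see~\cite{Ste}).
The order we put on these points is an instance of the clockwise overlays of honeycombs
of Knutson, Tao and Woodward~\cite{KTW}, and extremal rigid honeycombs were studied in~\cite{BCDLT}.
The upper bound for $w(r)$ rests on the stable decompositions of~\cite{DW}.
For certain quivers with multiple arrows, exponential lower bounds on the degrees of generating
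semi-invariants were found by Derksen and Makam~\cite{DM}.

Section~\ref{sectstar} contains the facts on star quivers that we need, together with the construction of the spiral.
Theorem~\ref{main} is proved in Section~\ref{secthorn}, and Theorem~\ref{mainrigid} in Section~\ref{sectrigid}.

\section{Representations of star quivers}
\label{sectstar}

\subsection{The Euler form}

In this subsection and the next one we fix non-empty finite sets $\Sigma_1,\Sigma_2,\Sigma_3\subseteq\BZ$.
We put $a_i=\min\Sigma_i$ and $b_i=\max\Sigma_i$.
If $c\in\Sigma_i$ and $c<b_i$, then $c^+$ denotes the successor of $c$ in $\Sigma_i$.

The star quiver $Q$ of these sets has vertices $(i,c)$, where $c\in\Sigma_i$,
with the three vertices $(i,a_i)$ identified to a single vertex $0$.
Its arrows are $(i,c^+)\to(i,c)$.
A representation of $Q$ with injective maps is a vector space equipped with three flags.
For $\beta\in\BZ^{Q_0}$ we define the multiplicities
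\[
m_{i,c}(\beta)=\beta_{i,c}-\beta_{i,c^+}\quad(c<b_i),\qquad m_{i,b_i}(\beta)=\beta_{i,b_i}.
\]
Then $\sum_c m_{i,c}(\beta)=\beta_0$ for each $i$.
The Euler form of $Q$ satisfies
\[
\langle\dimv V,\dimv V'\rangle=\dim\Hom_Q(V,V')-\dim\Ext^1_Q(V,V'),
\]
and is given by
\begin{equation} \label{euler}
\langle\beta,\gamma\rangle=\beta_0\gamma_0-\sum_{i=1}^3\sum_{c<b_i}\beta_{i,c^+}\cdot m_{i,c}(\gamma).
\end{equation}
It is non-degenerate, since $Q$ has no oriented cycles.
Substituting $\beta_{i,c^+}=\sum_{c'>c}m_{i,c'}(\beta)$ we get
\begin{equation} \label{symeuler}
\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle=\sum_{i,c}m_{i,c}(\beta)\cdot m_{i,c}(\gamma)-\beta_0\gamma_0.
\end{equation}

\subsection{Stability}

Given a triple $f$ of functions $f_i\colon\Sigma_i\to\BQ$, we consider the linear form
\[
\theta_f(\beta)=\sum_{i,c}f_i(c)\cdot m_{i,c}(\beta).
\]
Every rational linear form on $\BQ^{Q_0}$ equals $\theta_f$ for a unique $f$ with $f_1(a_1)=f_2(a_2)=0$.
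A representation $V$ is $\theta_f$-semistable if $\theta_f(\dimv V)=0$ and $\theta_f(\dimv U)\leq 0$
for all subrepresentations $U$.
It is $\theta_f$-stable if, in addition, $V\neq 0$ and the inequality is strict for $0\neq U\neq V$.

Assume that the functions $f_i$ are strictly increasing.
Then $\theta_f$ is positive on the simple representations at the vertices different from $0$.
Hence all maps in a $\theta_f$-semistable representation are injective.
We use two known facts about this situation.
The first is due to Klyachko~\cite{Kly}, and is also a case of King's theorem~\cite{Kin} (see~\cite{CBG}).

\begin{prop} \label{king}
Let $\alpha\in\BZ^{Q_0}$ have non-negative multiplicities.
There is a $\theta_f$-semistable representation with dimension vector $\alpha$ if and only if
there are Hermitian $\alpha_0\times\alpha_0$-matrices with $A_1+A_2+A_3=0$ such that
$f_i(c)$ is an eigenvalue of $A_i$ of multiplicity $m_{i,c}(\alpha)$, for all $i$ and $c$. \qed
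\end{prop}

The second is a property of the stable decomposition of Derksen and Weyman~\cite[Section~3]{DW}.

\begin{prop} \label{stabledec}
Let $\alpha$ be the dimension vector of a $\theta_f$-semistable representation.
Then $\alpha$ is a linear combination, with positive integer coefficients,
of pairwise different dimension vectors $\beta^1,\ldots,\beta^l$ of $\theta_f$-stable representations
such that $\langle\beta^j,\beta^k\rangle=0$ for $j<k$. \qed
\end{prop}

\subsection{A spiral of lattice points}
\label{subsectspiral}

Let $\Lambda=\{t=(t_1,t_2,t_3)\in\BZ^3;\;t_1+t_2+t_3=0\}$.
We define linear forms $\varphi_k$ on $\Lambda$, depending only on $k$ modulo $6$, by
\[
(\varphi_0,\varphi_1,\varphi_2,\varphi_3,\varphi_4,\varphi_5)=(t_1,-t_3,t_2,-t_1,t_3,-t_2).
\]
They satisfy $\varphi_k=\varphi_{k-1}+\varphi_{k+1}$ and $\varphi_{k+3}=-\varphi_k$.
Let $z^1=(0,0,0)$ and $z^2=(0,1,-1)$.
For $k\geq 3$ let $z^k$ be the unique point of $\Lambda$ such that
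\begin{equation} \label{spiral}
\varphi_{k-1}(z^k)=\max_{j<k}\varphi_{k-1}(z^j)
\qquad\text{and}\qquad
\varphi_{k+1}(z^k)=\max_{j<k}\varphi_{k+1}(z^j).
\end{equation}
So two coordinates of $z^k$ are the maxima of the corresponding coordinates of the earlier points if $k$ is odd,
and the minima if $k$ is even.
The points $z^3,\ldots,z^9$ are
\[
(-1,1,0),\ (-1,0,1),\ (0,-1,1),\ (2,-1,-1),\ (2,1,-3),\ (-1,4,-3),\ (-5,4,1).
\]
We put $\Pi_r=\{z^1,\ldots,z^r\}$ if $r$ is odd, and $\Pi_r=\{-z^1,\ldots,-z^r\}$ if $r$ is even.

\begin{lem} \label{lemspiral}
Let $\Sigma_i$ be the set of $i$-th coordinates of the points of $\Pi_r$, and let $a_i=\min\Sigma_i$.
Then:
\begin{enumerate}
\item[\textup{(1)}] $|\Pi_r|=r$ and $|\Sigma_1|+|\Sigma_2|+|\Sigma_3|=r+3$.
\item[\textup{(2)}] $a_1+a_2+a_3=-p_r$, and $\Sigma_2$ contains two consecutive integers.
\item[\textup{(3)}] The set $\Pi_r$ can be linearly ordered so that, whenever $t$ precedes $t'$,
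there is exactly one $i$ with $t_i>t'_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We define a weakly increasing sequence by
\[
u_{-3}=u_{-2}=u_{-1}=u_0=0,\qquad u_1=u_2=1,\qquad u_k=u_{k-1}+u_{k-5}\quad(k\geq 3).
\]
We first show by induction on $k\geq 2$ that the maximum of $\varphi_j$ on $\{z^1,\ldots,z^k\}$
equals $u_j$ for $k-5\leq j\leq k$.
For $k=2$ this is checked directly.
Let $k\geq 3$.
By \eqref{spiral} and the induction hypothesis,
$\varphi_{k-1}(z^k)=u_{k-1}$ and $\varphi_{k+1}(z^k)=u_{k-5}$, hence $\varphi_k(z^k)=u_k$.
Among $z^1,\ldots,z^k$, the point $z^k$ maximizes $\varphi_{k-1}$, $\varphi_{k+1}$ and their sum $\varphi_k$.
Therefore it minimizes the other three forms.
Thus adjoining $z^k$ changes only the maximum of $\varphi_k$, from $u_{k-6}$ to $u_k$, as required.

(1). We have $u_k>u_{k-6}$ for $k\geq 3$.
Indeed, $u_3=u_4=u_5=1$, and $u_k>u_{k-1}$ for $k\geq 6$.
So exactly one coordinate of $z^k$ takes a new value.
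It remains to note that $z^1$ and $z^2$ contribute five values.

(2). The number $-(a_1+a_2+a_3)$ is the sum of the maxima of $\varphi_r$, $\varphi_{r-2}$ and $\varphi_{r-4}$
on $\{z^1,\ldots,z^r\}$.
Hence it equals $v_r=u_r+u_{r-2}+u_{r-4}$.
We have $(v_2,\ldots,v_6)=(1,2,2,3,4)=(p_2,\ldots,p_6)$, and $v_r=v_{r-1}+v_{r-5}$ for $r\geq 7$.
The Padovan numbers satisfy the same recursion, because $x^5-x^4-1=(x^3-x-1)(x^2-x+1)$.
Consequently $v_r=p_r$.
The second assertion follows by looking at $z^1$ and $z^2$.

(3). For two different points $t,t'\in\Lambda$ there is at least one $i$ with $t_i>t'_i$.
We start with the sequence $(z^1,z^2)$, and put $z^k$ at the end if $k$ is odd and at the beginning if $k$ is even.
By the remark following \eqref{spiral}, the resulting order has the required property.
After changing the signs of all points, the opposite order has this property.
\end{proof}

\subsection{The representation perpendicular to the spiral}

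Here $Q$ is the star quiver of the sets $\Sigma_i$ from Lemma~\ref{lemspiral}.
It has $r+1$ vertices.
For $t\in\Pi_r$ let $T_t$ be the representation having $\BC$ at the vertices $(i,c)$ with $c\leq t_i$,
zero elsewhere, and identities as the maps between non-zero spaces.
By \eqref{euler},
\begin{equation} \label{thin}
\langle\dimv T_t,\gamma\rangle=\gamma_0-\sum_{i=1}^3\sum_{c<t_i}m_{i,c}(\gamma)
=\gamma_0-\sum_{i=1}^3(\gamma_0-\gamma_{i,t_i}).
\end{equation}
Let $d_{i,c}$ be the number of points $t\in\Pi_r$ with $t_i>c$.
Then $0\leq d_{i,c}<r$, and $d_{i,c}$ is strictly decreasing in $c\in\Sigma_i$.
Summing \eqref{thin} over $\Pi_r$ we obtain the linear form
\begin{equation} \label{sigma}
\sigma(\gamma)=\sum_{t\in\Pi_r}\langle\dimv T_t,\gamma\rangle=r\gamma_0-\sum_{i,c}d_{i,c}\cdot m_{i,c}(\gamma).
\end{equation}

\begin{prop} \label{perp}
There is a $\sigma$-stable representation $V$ of $Q$ with injective maps whose dimension vector $e$ satisfies
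$e_0=p_r$ and $\sum_{i,c}m_{i,c}(e)^2=e_0^2+2$.
\end{prop}

\begin{proof}
A non-zero homomorphism $T_t\to T_{t'}$ exists only if $t_i\leq t'_i$ for all $i$, that is, only if $t=t'$.
By \eqref{thin}, $\langle\dimv T_t,\dimv T_{t'}\rangle=1-|\{i;\;t_i>t'_i\}|$.
Hence each $T_t$ is exceptional, which means that $\End_Q(T_t)=\BC$ and $\Ext^1_Q(T_t,T_t)=0$.
Moreover, $\Ext^1_Q(T_t,T_{t'})=0$ if $t$ precedes $t'$ in the order from Lemma~\ref{lemspiral}(3).
So the $T_t$ can be arranged into an exceptional sequence of length $|Q_0|-1$.
The category of representations $U$ with $\Hom_Q(T_t,U)=0=\Ext^1_Q(T_t,U)$ for all $t$
then consists of the direct sums of copies of a single exceptional representation $V$ (see~\cite{CBexc,Sch}).

The vector $e=\dimv V$ is primitive, as $\langle e,e\rangle=1$.
The vectors $\dimv T_t$ are linearly independent, since the matrix of the Euler form on them is unitriangular.
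Thus the $r$ forms \eqref{thin} vanish simultaneously only on a line.
By Lemma~\ref{lemspiral}(2), the vector with coordinates $p_r-(c-a_i)$ is a primitive vector on this line.
Its coordinate at $0$ is positive, so it equals $e$.
The formula for the sum of squares follows from \eqref{symeuler}.

Let $U$ be a subrepresentation of $V$.
Then $\Hom_Q(T_t,U)=0$ for all $t$, hence
\[
\sigma(\dimv U)=-\sum_{t\in\Pi_r}\dim\Ext^1_Q(T_t,U)\leq 0.
\]
Equality holds exactly when $U$ is a direct sum of copies of $V$, that is, when $U=0$ or $U=V$.
Therefore $V$ is $\sigma$-stable.
Its maps are injective, because $\sigma=\theta_f$ for the strictly increasing functions $f_i(c)=r/3-d_{i,c}$.
\end{proof}

\section{Extremal rays of the Horn cone}
\label{secthorn}

It is convenient to treat the three matrices symmetrically.
A solution of size $r$ is a triple of Hermitian $r\times r$-matrices with $A_1+A_2+A_3=0$.
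We write $a_i$ and $b_i$ for the smallest and the largest eigenvalue of $A_i$.
Evaluating the three Hermitian forms on a unit eigenvector of $A_i$ for $a_i$, we see that
\begin{equation} \label{weyl}
a_i+b_j+b_k\geq 0\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}

Let $\CE_r\subseteq\BR^{3r}$ be the set of triples of spectra of solutions,
and $\CL_r\subseteq\CE_r$ the plane coming from the solutions in scalar matrices.
Passing to the spectra of $A_1-a_1$, $A_2-a_2$ and $-A_3-a_1-a_2$ defines a linear map $\pi$.
It identifies $\CE_r/\CL_r$ with the face $\CH_r^0$ of $\CH_r$ given by $\lambda_r=\mu_r=0$.
The width of $\pi(x)$ equals $-(a_1+a_2+a_3)$.
The cone $\CH_r$ is the direct sum of $\CH_r^0$ and the rays spanned by
$((1^r),0,(1^r))$ and $(0,(1^r),(1^r))$.
These two triples have width $1$, so it is enough to study $\CH_r^0$.
We call $x\in\CE_r$ extremal if $\pi(x)$ spans an extremal ray.

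\subsection{The lower bound}

Let $\iota\colon\CE_r\to\CE_{r+1}$ be the map induced by taking the direct sum of a solution
with the solution $(b_1,b_2,-b_1-b_2)$ of size $1$.

\begin{lem} \label{step}
If $x\in\CE_r$ is extremal, then so is $\iota(x)$.
\end{lem}

\begin{proof}
By \eqref{weyl}, the new eigenvalues can be placed first, first and last in the three spectra, respectively.
Hence $\iota$ is linear and injective, and $\iota(\CL_r)=\CL_{r+1}$.
It suffices to show that its image is a face of $\CE_{r+1}$.

Consider the face on which the two largest eigenvalues of $A_1$ coincide,
the two largest eigenvalues of $A_2$ coincide, and $b_1+b_2+a_3=0$.
It contains the image of $\iota$.
Conversely, take a solution with spectra on this face, and a unit eigenvector $v$ of $A_3$ for $a_3$.
Then $v^*A_1v+v^*A_2v=b_1+b_2$, which forces $A_1v=b_1v$ and $A_2v=b_2v$.
The restriction to the orthogonal complement of $v$ is a solution of size $r$ with the same $b_1$ and $b_2$.
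The map $\iota$ sends its spectra to the given ones.
\end{proof}

\begin{prop} \label{lower}
We have $w(r)\geq p_r$.
\end{prop}

\begin{proof}
We regard the points of $\Lambda$ as solutions of size $1$.
Let $x_k\in\CE_k$ be given by the direct sum of $z^1,\ldots,z^k$.
The face of $\CE_2$ on which $A_1$ is scalar has dimension $3$ and contains $x_2\notin\CL_2$.
Hence $x_2$ is extremal.
Permuting the three matrices and changing all their signs induce linear automorphisms of $\CE_k$ preserving $\CL_k$.
By \eqref{spiral}, $x_k$ is obtained from $x_{k-1}$ by the map $\iota$, conjugated by such symmetries.
So all $x_k$ are extremal, by Lemma~\ref{step}.

It follows that the element $x\in\CE_r$ given by the direct sum of the points of $\Pi_r$ is extremal.
By Lemma~\ref{lemspiral}(2), the integral vector $\pi(x)$ is primitive and has width $p_r$.
\end{proof}

\subsection{The upper bound}

We need an estimate for a determinant.

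\begin{lem} \label{det}
Let $\rr=(r_1,\ldots,r_l)^T$ have positive entries.
Let $M$ be a real lower triangular $l\times l$-matrix with $|M_{jk}|\leq r_jr_k$ for $j>k$.
Then
\[
|\det(M-\rr\rr^T)|\leq\prod_{j=1}^l\bigl(r_j^2+|M_{jj}|\bigr).
\]
\end{lem}

\begin{proof}
By continuity we may suppose that $M$ is invertible.
Then $\det(M-\rr\rr^T)=\det M\cdot(1-\rr^TM^{-1}\rr)$.
Expanding $M^{-1}$ as a finite geometric series we get
\[
\rr^TM^{-1}\rr=\sum_{k\geq 1}\;\sum_{j_1>\cdots>j_k}(-1)^{k-1}\,
\frac{r_{j_1}M_{j_1j_2}\cdots M_{j_{k-1}j_k}r_{j_k}}{M_{j_1j_1}\cdots M_{j_kj_k}}.
\]
Each numerator has absolute value at most $r_{j_1}^2\cdots r_{j_k}^2$.
Hence $|1-\rr^TM^{-1}\rr|\leq\prod_j(1+r_j^2/|M_{jj}|)$, and we multiply by $|\det M|$.
\end{proof}

\begin{prop} \label{upper}
We have $w(r)^2\leq 2\cdot 5^{r/2}$.
\end{prop}

\begin{proof}
Let $(\lambda,\mu,\nu)$ be the primitive vector on an extremal ray of $\CH_r^0$.
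We choose a solution such that $A_1$, $A_2$ and $-A_3$ have spectra $\lambda$, $\mu$ and $\nu$.
Let $\Sigma_i$ be the set of eigenvalues of $A_i$, and $Q$ the star quiver of these sets.
Let $\alpha\in\BZ^{Q_0}$ be the vector whose multiplicities are those of the eigenvalues, so that $\alpha_0=r$.
We put $\theta=\theta_f$ for $f_i(c)=c$, and
\[
l=|Q_0|-1,\qquad N=-(a_1+a_2+a_3)=\nu_1,\qquad N'=b_1+b_2+b_3.
\]
Adding the three inequalities \eqref{weyl} gives $0<N\leq 2N'$.
We can write $\theta$ in two ways:
\begin{equation} \label{twoways}
\theta(\beta)=-N\beta_0+\sum_i\sum_{c<b_i}(c^+-c)\cdot\beta_{i,c^+}
=N'\beta_0-\sum_i\sum_{c<b_i}(b_i-c)\cdot m_{i,c}(\beta).
\end{equation}
Since $\lambda_r=\mu_r=0$, all parts of $\lambda$, $\mu$ and $\nu$ are integer combinations of $N$ and the numbers $c^+-c$.
Hence $\theta$ is primitive in the lattice dual to $\BZ^{Q_0}$.

By Proposition~\ref{king} we may apply Proposition~\ref{stabledec} to $\alpha$ and $\theta$.
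We claim that the resulting vectors $\beta^j$ span the hyperplane $\ker\theta$.
Otherwise there is a rational form $\theta_g$, with $g_1(a_1)=g_2(a_2)=0$,
which vanishes on all $\beta^j$ and is not proportional to $\theta$.
For a small rational $\varepsilon>0$ the functions $f_i\pm\varepsilon g_i$ are strictly increasing.
Moreover, $\theta$-stable representations with dimension vectors $\beta^j$ remain stable for $\theta\pm\varepsilon\theta_g$,
since this amounts to finitely many strict inequalities.
Taking direct sums and using Proposition~\ref{king}, we obtain two non-proportional points of $\CH_r^0$
with midpoint $(\lambda,\mu,\nu)$.
This contradicts extremality.

Passing to a subsequence, we get a basis $\beta^1,\ldots,\beta^l$ of $\ker\theta$.
Let $r_j=\beta^j_0$ and $M_{jk}=\langle\beta^j,\beta^k\rangle$.
Stable representations have injective maps, so $r_j\geq 1$ and the multiplicities of $\beta^j$ are non-negative.
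Furthermore, $r_1+\cdots+r_l\leq r$ and $M$ is lower triangular.
There are no non-zero homomorphisms between non-isomorphic stable representations.
Together with \eqref{symeuler} this gives
\[
-r_jr_k\leq M_{jk}\leq 0\qquad\text{for }j>k.
\]
A stable representation has only scalar endomorphisms.
Using \eqref{symeuler} and $m^2\geq m$ for integers $m$, we get
\[
\tfrac12(3r_j-r_j^2)\leq M_{jj}\leq 1.
\]
Thus $r_j^2+|M_{jj}|$ is at most $2$, $5$, $10$ for $r_j=1$, $2$, $3$, respectively,
and at most $\frac32r_j^2$ for $r_j\geq 4$.
In all cases it is at most $5^{r_j/2}$.
Lemma~\ref{det} yields
\begin{equation} \label{detupper}
|\det(M-\rr\rr^T)|\leq 5^{r/2}.
\end{equation}

There are $l$ pairs $(i,c)$ with $c<b_i$.
Let $X$ and $Y$ be the integer $l\times l$-matrices, with columns indexed by these pairs, whose $j$-th rows are
$(\beta^j_{i,c^+})$ and $(m_{i,c}(\beta^j))$.
By \eqref{euler},
\begin{equation} \label{factor}
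XY^T=\rr\rr^T-M.
\end{equation}
Each of the two systems of coordinates in \eqref{twoways} is a basis of the lattice dual to $\BZ^{Q_0}$.
Hence the matrices $[\,\rr\;X\,]$ and $[\,\rr\;Y\,]$ have rank $l$.
Their kernels are spanned by the two coefficient vectors of $\theta$,
which are primitive and have first entries $-N$ and $N'$.
The signed maximal minors of an integer $l\times(l+1)$-matrix of rank $l$ form a non-zero integer vector in its kernel,
and so a non-zero integer multiple of a primitive one.
Therefore $|\det X|\geq N$ and $|\det Y|\geq N'$.
From \eqref{detupper} and \eqref{factor} we conclude that $N^2\leq 2NN'\leq 2\cdot 5^{r/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bounds for $w(r)$ are Propositions~\ref{lower} and~\ref{upper}.
The inequality $w(r)\leq W(r)$ follows from Theorem~\ref{horn}.
Let $x$ belong to the Hilbert basis.
By Carath\'eodory's theorem $x=\sum c_jx_j$, where $c_j\geq 0$ and the $x_j$ are at most $3r$
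primitive vectors on extremal rays.
If $c_j>1$ for some $j$, then $x-x_j$ is a non-zero element of $\LR_r$ by Theorem~\ref{horn}, which is impossible.
Hence the width of $x$ is at most $3r\cdot w(r)$.
\end{proof}

\section{Unitary rigid local systems}
\label{sectrigid}

\subsection{Parabolic bundles}

We fix different points $y_1,\ldots,y_s$ of $\BP^1$.
For each $i$ we fix finitely many real weights $\omega_{i,c}$, strictly increasing in $c$,
any two of which differ by less than $1$.
A parabolic bundle is a vector bundle $F$ on $\BP^1$ together with, for each $i$,
a weakly decreasing flag of subspaces $F_{i,c}$ of the fibre at $y_i$, starting with the whole fibre.
We write $m_{i,c}(F)$ for the dimensions of the successive quotients, the last subspace included, and put
\[
\pdeg F=\deg F+\sum_{i,c}\omega_{i,c}\cdot m_{i,c}(F).
\]
A non-zero parabolic bundle with $\pdeg F=0$ is stable if all its non-zero proper subbundles,
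with the induced flags, have negative parabolic degree.
One often requires the weights to lie in $[0,1)$.
This can be achieved by elementary modifications at the points $y_i$,
which change the weights by integers and preserve parabolic degree and stability.

The first part of the next theorem is the Mehta--Seshadri correspondence (\cite{MS}, see also~\cite{Biq}).
The second is Katz's criterion~\cite[Theorem~1.1.2]{Kat}.

\begin{thm} \label{ms}
Let $m_{i,c}$ be non-negative integers with $\sum_cm_{i,c}=N\geq 1$ for each $i$.
\begin{enumerate}
\item[\textup{(1)}] There is an irreducible unitary local system in which $U_i$ has the eigenvalues
$\exp(2\pi\sqrt{-1}\,\omega_{i,c})$ with multiplicities $m_{i,c}$ if and only if there is
a stable parabolic bundle $E$ with $\pdeg E=0$ and $m_{i,c}(E)=m_{i,c}$.
\item[\textup{(2)}] Such a local system is rigid if and only if $\sum_{i,c}m_{i,c}^2=(s-2)N^2+2$. \qed
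\end{enumerate}
\end{thm}

The parabolic bundles are the torsion free objects in the category $\coh\BX$ of coherent sheaves
on a weighted projective line $\BX$, whose weight at $y_i$ is the number of the $\omega_{i,c}$.
We recall the standard properties of this category (see~\cite{GL,CBkac,Mel}).
It is abelian and hereditary, with finite dimensional spaces of homomorphisms and extensions.
Every object is a direct sum of a parabolic bundle and an object of finite length.
Rank and parabolic degree extend to additive functions, and $\pdeg$ is positive on the simple objects.
The simple objects supported at $y_i$ can be labelled $S_{i,c}$ so that
$\dim\Hom(F,S_{i,c})=m_{i,c}(F)$ for every parabolic bundle $F$.
The remaining simple objects are the skyscraper sheaves $S$ at the unmarked points.
They satisfy $\pdeg S=1$ and $\dim\Hom(F,S)=\dim\Ext^1(S,F)=\rk F$.
Finally, for parabolic bundles the Euler form $\langle F,G\rangle=\dim\Hom(F,G)-\dim\Ext^1(F,G)$ satisfies
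\begin{equation} \label{rr}
\langle F,G\rangle+\langle G,F\rangle=\sum_{i,c}m_{i,c}(F)\cdot m_{i,c}(G)-(s-2)\cdot\rk F\cdot\rk G.
\end{equation}

\subsection{The upper bound}

H\"ubner and Lenzing showed that the category perpendicular to an exceptional bundle on $\BX$
is a module category (see~\cite{Mel}).
We include the argument in our case, because the estimate comes from the degree of a particular projective generator.

\begin{prop} \label{upperrigid}
Let $N$ be the rank of an $n$-admissible local system on the sphere with $s$ punctures.
Then there are positive integers $r_1,\ldots,r_l$ such that
\[
r_1+\cdots+r_l\leq n
\qquad\text{and}\qquad
1+(s-2)N^2\leq\prod_{j=1}^l\bigl(1+(s-2)r_j^2\bigr).
\]
\end{prop}

\begin{proof}
We choose one weight $\omega_{i,c}\in[0,1)\cap\frac1n\BZ$ for each eigenvalue that actually occurs in $U_i$.
Theorem~\ref{ms} gives a stable parabolic bundle $E$ of rank $N$ with $\pdeg E=0$ and all $m_{i,c}(E)$ positive.
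By stability $\End(E)=\BC$.
By rigidity and \eqref{rr} we have $\langle E,E\rangle=1$, so $\Ext^1(E,E)=0$.

Let $E^\perp$ be the full subcategory of objects $Y$ with $\Hom(E,Y)=0=\Ext^1(E,Y)$.
Since $\coh\BX$ is hereditary, it is closed under kernels, cokernels and extensions.
The bundle $E$ maps non-trivially to every simple object of $\coh\BX$.
Hence $E^\perp$ consists of parabolic bundles.
In particular, its non-zero objects have positive rank, so all its objects have finite length in $E^\perp$.

Let $S$ be the skyscraper sheaf at an unmarked point.
A basis of $\Hom(E,S)$ gives an exact sequence
\[
0\to K\to E^N\to S\to 0,
\]
where $\rk K=N^2$ and $\pdeg K=-1$.
Applying $\Hom(E,?)$ shows that $K$ belongs to $E^\perp$.
Applying $\Hom(?,Y)$ for $Y\in E^\perp$ gives
\[
\Ext^1(K,Y)=0\qquad\text{and}\qquad\dim\Hom(K,Y)=\dim\Ext^1(S,Y)=\rk Y.
\]
Thus $K$ is a projective generator of $E^\perp$.
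Consequently $E^\perp$ has finitely many simple objects $Y_1,\ldots,Y_l$, they have projective covers $P_1,\ldots,P_l$, and
\[
K\simeq P_1^{r_1}\oplus\cdots\oplus P_l^{r_l},\qquad\text{where }r_j=\rk Y_j\geq 1.
\]

As $E$ is stable, every subobject of $E^N$ has non-positive parabolic degree,
and those of parabolic degree zero are direct sums of copies of $E$.
Since $\Hom(E,P_j)=0$, we get $\pdeg P_j<0$.
All weights lie in $\frac1n\BZ$, so $\pdeg P_j\leq-\frac1n$.
Comparing with $\pdeg K=-1$ we obtain $\sum r_j\leq n$.

Subobjects of projective objects of $E^\perp$ are projective, again because $\coh\BX$ is hereditary.
Hence
\[
\rad P_j\simeq\bigoplus_kP_k^{n_{jk}},\qquad\text{where }n_{jk}=\dim\Ext^1(Y_j,Y_k).
\]
We number the $P_j$ by increasing rank.
Then $n_{jk}=0$ unless $k<j$.
For $k<j$ there are no non-zero homomorphisms between $Y_j$ and $Y_k$, and \eqref{rr} gives $n_{jk}\leq(s-2)r_jr_k$.
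Let $q_j=1+(s-2)\sum_{k\leq j}r_k\cdot\rk P_k$.
Then
\[
\rk P_j=r_j+\sum_{k<j}n_{jk}\cdot\rk P_k\leq r_j\cdot q_{j-1},
\]
and therefore $q_j\leq(1+(s-2)r_j^2)\cdot q_{j-1}$.
Since $q_0=1$ and $q_l=1+(s-2)N^2$, the second inequality follows.
\end{proof}

\subsection{The lower bound}

\begin{prop} \label{lowerrigid}
For every $r\geq 2$ we have $R(r+1)\geq p_r$.
\end{prop}

\begin{proof}
Let $n=r+1$ and $s=3$, and let $V$ be the representation from Proposition~\ref{perp}.
We view it as a vector space $V_0$ of dimension $p_r$ with three flags.
For a subspace $U\subseteq V_0$, let $\sigma(U)$ denote the value of \eqref{sigma}
on the subrepresentation given by $U$ with the induced flags.
Let $E$ be the trivial bundle $V_0\otimes\CO$ with these flags at $y_1$, $y_2$, $y_3$, and with the weights
\[
\omega_{1,c}=\frac{r-d_{1,c}}{n},\qquad
\omega_{2,c}=-\frac{d_{2,c}}{n},\qquad
\omega_{3,c}=-\frac{d_{3,c}}{n}.
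\]
At each point they are strictly increasing in $c$ and differ by less than $1$.
By \eqref{sigma} we have $\pdeg(U\otimes\CO)=\sigma(U)/n$.
In particular, $\pdeg E=0$.

We show that $E$ is stable.
Let $F$ be a non-zero proper subbundle.
By Grothendieck's splitting theorem, $F$ is the direct sum of $U\otimes\CO$, for a proper subspace $U$ of $V_0$,
and of $k=\rk F-\dim U$ line bundles of negative degree.
Hence $\deg F\leq-k$.
The fibre of $F$ at $y_i$ contains $U$, so $m_{i,c}(F)\geq m_{i,c}(U\otimes\CO)$ for all $i$ and $c$.
Thus at each marked point $F$ has the weights of $U\otimes\CO$ and $k$ further weights.
These are at most $r/n$ at $y_1$, and at most $0$ at $y_2$ and $y_3$.
Therefore
\[
\pdeg F\leq\frac{\sigma(U)}{n}+\frac{kr}{n}-k=\frac{\sigma(U)-k}{n}.
\]
If $U\neq 0$ then $\sigma(U)<0$, and if $U=0$ then $k>0$.
In both cases $\pdeg F<0$.

Theorem~\ref{ms}(1) now gives an irreducible unitary local system of rank $p_r$.
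It satisfies $U_i^n=1$, since the weights lie in $\frac1n\BZ$.
It is rigid by Theorem~\ref{ms}(2) and the last equality in Proposition~\ref{perp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainrigid}]
The lower bound is Proposition~\ref{lowerrigid}.
Let $N$ be the rank of an $n$-admissible local system.
For every positive integer $x$ we have $1+x^2\leq 5^{x/2}$.
Hence Proposition~\ref{upperrigid} gives $1+N^2\leq 5^{n/2}$ if $s=3$.
If $s\geq 4$, then
\[
(s-1)^x\geq 1+x(s-2)+\binom{x}{2}(s-2)^2\geq 1+(s-2)x^2,
\]
and the same proposition gives $N^2<(s-1)^n$.
\end{proof}

\end{document}
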